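\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setup}[theorem]{Setup}

\numberwithin{equation}{section}

\newcommand{\RHom}{\mathbf{R}\!\operatorname{Hom}}
\newcommand{\Lotimes}{\otimes^{\mathbf{L}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Max}{\operatorname{Max}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}

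\title[Colocalization in arbitrary Krull dimension]{Colocalization in arbitrary Krull dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
    We give sharp bounds for the cohomology of a complex over a commutative Noetherian ring in terms of its colocalizations, and we characterize the rings over which colocalization detects Auslander and Bass classes.
    This answers questions of Sather-Wagstaff--Totushek, including those on the vanishing of Ext over Nagata's ring of infinite Krull dimension.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

Colocalization was studied for Artinian modules by Melkersson--Schenzel \cite{MS95}.
Its derived form is closely tied to Neeman's classification of colocalizing subcategories \cite{Nee11} and to the cosupport of Benson--Iyengar--Krause \cite{BIK12}.
It also governs resolutions by flat cotorsion modules \cite{Nak19,NT20} and tests for injectivity \cite{CI17}.

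Let $R$ be a commutative Noetherian ring.
The \textbf{colocalization} of a complex $X$ at a prime $\p$ is
\begin{displaymath}
    X^{\p} := \RHom_R(R_\p,X).
\end{displaymath}
A complex is zero once all of its colocalizations are zero \cite{BIK12}.
However, colocalization is not exact, and so it is less clear what the $X^\p$ say about the degrees in which $X$ has cohomology.
We index cohomologically.
For $\dim R<\infty$, Sather-Wagstaff--Totushek \cite[Corollary 3.7]{ST26} prove that
\begin{equation}
    \label{eq:known}
    \sup X\leq \sup_\p (\sup X^\p) + \dim R,
    \qquad
    \inf X\geq \inf_\p (\inf X^\p) - (\dim R)^2.
\end{equation}
They deduce that, for such rings, Auslander and Bass classes are detected by colocalization \cite[Theorems 4.3 \& 4.4]{ST26}.
They leave open whether \eqref{eq:known} is sharp \cite[Example 3.8(d)]{ST26}, and they ask what survives over rings of infinite dimension, beginning with Nagata's example \cite[Question 4.7]{ST26}.

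Our first result replaces \eqref{eq:known} by sharp bounds.
Here $\Max(R)$ is the subspace of closed points of $\Spec(R)$.

\begin{theorem}
    \label{thm:bounds}
    Let $R$ be a commutative Noetherian ring and $X\in D(R)$.
    \begin{enumerate}
        \item \label{thm:bounds1} With no hypothesis on $\dim R$,
        \begin{displaymath}
            \sup X\leq \sup_{\p\in \Spec(R)} (\sup X^\p) = \sup_{F\textrm{ flat}} (\sup \RHom_R(F,X)).
        \end{displaymath}
        \item \label{thm:bounds2} If $e:=\min\{\dim R,\ \dim \Max(R)+1\}$ is finite, then
        \begin{displaymath}
            \inf X\geq \inf_{\m\in \Max(R)} (\inf X^\m) - e.
        \end{displaymath}
        \item \label{thm:bounds3} Equality holds in \eqref{thm:bounds2} for $X=R$ if $R$ is a polynomial ring in $d\geq 1$ variables over a field of cardinality at least $\aleph_{d-1}$, or if $R$ is a semilocal domain that is not local.
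        \item \label{thm:bounds4} There exist a Noetherian domain $R$ and $X\in D(R)$ such that $\inf X=-\infty$, but $H^i(X^\p)=0$ for every prime $\p$ and every $i\neq 0$.
    \end{enumerate}
\end{theorem}

Thus, the first error term in \eqref{eq:known} can be dropped for every ring.
The second is linear rather than quadratic, and it is at most one for semilocal rings of any dimension.
By \eqref{thm:bounds4}, there are rings for which no finite constant works.

Next we determine exactly when the principle for Auslander classes $\mathcal{A}_C$ and Bass classes $\mathcal{B}_C$ holds.

\begin{theorem}
    \label{thm:foxby}
    For a commutative Noetherian ring $R$, the following are equivalent:
    \begin{enumerate}
        \item \label{thm:foxby1} $\pd_R R_\m<\infty$ for every maximal ideal $\m$
        \item \label{thm:foxby2} for every semidualizing complex $C$ and $X\in D^b(R)$, one has $X\in \mathcal{A}_C(R)$ if, and only if, $X^\m\in \mathcal{A}_{C_\m}(R_\m)$ for every maximal ideal $\m$
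        \item \label{thm:foxby3} for every semidualizing complex $C$ and $X\in D^b(R)$, one has $X\in \mathcal{B}_C(R)$ if, and only if, $X^\m\in \mathcal{B}_{C_\m}(R_\m)$ for every maximal ideal $\m$.
    \end{enumerate}
    In each condition, `maximal' can be replaced by `prime'.
\end{theorem}

\begin{corollary}
    \label{cor:dichotomy}
    The conditions of Theorem~\ref{thm:foxby} hold whenever $|R|<\aleph_\omega$.
    If $R$ contains a field of cardinality at least $\aleph_\omega$, then they hold if, and only if, $\dim R<\infty$.
\end{corollary}

The last result concerns Nagata's ring, which is recalled in \S\ref{sec:prelim_nagata}.
It is a regular domain over a field $k$ whose maximal ideals have heights $d_1,d_2,\ldots$ tending to infinity.
Let $Q$ be its field of fractions.
For $|k|\geq \aleph_\omega$, \cite[Questions 2.8 \& 2.9]{ST26} ask whether $\Ext^i_R(Q,R)$ is nonzero for arbitrarily large $i$, or even for a single $i$.
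Both answers are affirmative.

\begin{theorem}
    \label{thm:nagata}
    Let $R$ be Nagata's ring over a field $k$.
    \begin{enumerate}
        \item \label{thm:nagata1} The inequality of Theorem~\ref{thm:bounds}\eqref{thm:bounds2} holds for all $X\in D(R)$ with $1$ in place of $e$, and this constant is optimal.
        \item \label{thm:nagata2} If $|k|\geq \aleph_{d_n-1}$, then $\Ext^{d_n}_R(Q,R)\neq 0$.
        \item \label{thm:nagata3} For every prime $\p$, the complex $\RHom_R(R_\p,R)$ is unbounded if, and only if, $|k|\geq \aleph_\omega$.
    \end{enumerate}
\end{theorem}

This settles \cite[Question 4.7(a)]{ST26}.
Over Nagata's ring with $|k|\geq\aleph_\omega$, both bounds in \eqref{eq:known} survive, with error terms $0$ and $1$.
On the other hand, the principle for Auslander and Bass classes fails already for $X=C=R$.

The proof of \eqref{eq:known} in \cite{ST26} removes the primes of a flat cotorsion resolution one layer at a time.
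Each layer costs a fixed amount, and so there can only be finitely many layers.
We fix $X$ instead, and consider the class of all $M$ for which $\RHom_R(M,X)$ satisfies a given bound.
This class is closed under transfinite extensions.
Hence, the length of a filtration costs nothing, and the task is to filter by suitable pieces.
See Propositions~\ref{prop:flat} and~\ref{prop:max}.

Theorem~\ref{thm:foxby} requires a different argument because \eqref{thm:foxby1} gives no uniform bound on the $X^\p$.
We use Noetherian induction to reduce to a single prime.
See Proposition~\ref{prop:descent}.
The examples, and the converse in Corollary~\ref{cor:dichotomy}, rest on computations of Ext over large fields in \S\ref{sec:large_fields}.

\medskip

\paragraph*{\textbf{AI disclosure}}
This paper was written by an AI system.

\section{Preliminaries}
\label{sec:prelim}

Throughout, $R$ is a nonzero commutative Noetherian ring.

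\subsection{Complexes}
\label{sec:prelim_complexes}

\subsubsection{Terminology}

Denote by $D(R)$ the derived category of all $R$-modules, and by $D^b(R)$ the subcategory of complexes with bounded cohomology.
Write $\inf X$ and $\sup X$ for the infimum and supremum of $\{i : H^i(X)\neq 0\}$.
In particular, $\inf 0=\infty$ and $\sup 0=-\infty$.
Note that \cite{ST26} indexes homologically, and we have translated its statements.

For a finite sequence $\mathbf{a}$ in $R$, let $K(\mathbf{a})$ be the Koszul complex.
Then $K(f)\otimes X$ is a cone of multiplication by $f$ on $X$.
Every element of the ideal $(\mathbf{a})$ acts null-homotopically on $K(\mathbf{a})$.

If $R\to B$ is a ring map and $N\in D(B)$, then adjunction gives
\begin{equation}
    \label{eq:adjunction}
    \RHom_R(N,X)\cong \RHom_B(N,\RHom_R(B,X)).
\end{equation}
For example, $X^\p\cong \RHom_{R_\m}(R_\p,X^\m)$ whenever $\p\subseteq \m$.
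If $X$ is a complex of $R_\p$-modules, then $X^\p\cong X$.

\subsubsection{Filtrations}

A \textbf{filtration} of a complex $M$ is an increasing family of subcomplexes $(M_\alpha)_{\alpha\leq \lambda}$, indexed by ordinals, such that $M_0=0$, $M_\lambda=M$, and $M_\alpha=\bigcup_{\beta<\alpha}M_\beta$ for each limit ordinal $\alpha$.
We say that $M$ is \textbf{filtered by} the quotients $M_{\alpha+1}/M_\alpha$.
Every nonzero module has an associated prime.
Hence, every module $M$ is filtered by modules $R/\q$ with $\q\in \operatorname{Supp}(M)$.

\subsubsection{Projective dimension}
\label{sec:prelim_pd}

We use two classical bounds.
\begin{itemize}
    \item If $\dim R<\infty$, then every module of finite flat dimension has projective dimension at most $\dim R$. See \cite[Proposition 6]{Jen70} and \cite[Seconde partie, Th\'{e}or\`{e}me 3.2.6]{RG71}.
    \item If $|R|\leq \aleph_n$ for an integer $n\geq 0$, then every flat module has projective dimension at most $n+1$. See \cite[Th\'{e}or\`{e}me 7.10]{GJ81}.
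\end{itemize}
By the first bound, $\pd_{R_\q}R_\p<\infty$ for all primes $\p\subseteq \q$.

\subsubsection{Local cohomology}
\label{sec:prelim_local_cohomology}

Let $\mathfrak{a}$ be an ideal with $r$ generators, and let $\Gamma_{\mathfrak{a}}$ be the functor of $\mathfrak{a}$-power torsion.
Then $\mathbf{R}\Gamma_{\mathfrak{a}}R$ is represented by a complex of free modules in degrees $0,\ldots,r$, namely the telescope complex \cite[\S\S 4 \& 5]{PSY14}.

\subsection{Auslander and Bass classes}
\label{sec:prelim_foxby}

Our reference is \cite{Chr01}; see also \cite[Definition 4.1]{ST26}.

\begin{definition}
    An object $C\in D^b(R)$ with finitely generated cohomology is \textbf{semidualizing} if $R\to \RHom_R(C,C)$ is an isomorphism.
    \begin{enumerate}
        \item The \textbf{Auslander class} $\mathcal{A}_C(R)$ consists of those $X\in D^b(R)$ such that $C\Lotimes_R X\in D^b(R)$ and the unit $X\to \RHom_R(C,C\Lotimes_R X)$ is an isomorphism.
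        \item The \textbf{Bass class} $\mathcal{B}_C(R)$ consists of those $X\in D^b(R)$ such that $\RHom_R(C,X)\in D^b(R)$ and the counit $C\Lotimes_R\RHom_R(C,X)\to X$ is an isomorphism.
    \end{enumerate}
\end{definition}

Both classes are thick subcategories of $D^b(R)$, and $\mathcal{A}_R(R)=\mathcal{B}_R(R)=D^b(R)$.
One can represent $C$ by a bounded above complex of finite free modules.
Hence, on $D^b(R)$, the functors $C\Lotimes_R-$ and $\RHom_R(C,-)$ commute with localization and with products of copies of a fixed object.

Let $U\subseteq R$ be multiplicative.
On $D(U^{-1}R)$, these two functors agree with the ones defined by the semidualizing $U^{-1}R$-complex $U^{-1}C$.
Thus, a complex of $U^{-1}R$-modules lies in $\mathcal{A}_{U^{-1}C}(U^{-1}R)$ precisely when it lies in $\mathcal{A}_C(R)$.
The same is true for Bass classes.

\subsection{Nagata's ring}
\label{sec:prelim_nagata}

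Fix a field $k$ and positive integers $d_1,d_2,\ldots$ tending to infinity.
Put
\begin{displaymath}
    S:=k[x_{n,i} : n\geq 1,\ 1\leq i\leq d_n],
    \qquad
    \p_n:=(x_{n,1},\ldots,x_{n,d_n}).
\end{displaymath}
\textbf{Nagata's ring} over $k$ is the localization $R$ of $S$ at the complement of $\bigcup_n \p_n$.
It is Noetherian, and its maximal ideals are exactly the $\m_n:=\p_nR$.
See \cite[Appendix A1, Example 1]{Nag62} and \cite[Construction 2.2]{ST26}.
Let $K_n$ be the field generated over $k$ by the $x_{l,i}$ with $l\neq n$.
Then $R_{\m_n}$ is the localization of $K_n[x_{n,1},\ldots,x_{n,d_n}]$ at the origin.

\section{Auxiliary results}
\label{sec:auxiliary}

\begin{lemma}
    \label{lem:eklof}
    Let $(M_\alpha)_{\alpha\leq\lambda}$ be a filtration of a complex $M$.
    Choose $X\in D(R)$ and $i\in \mathbb{Z}$.
    If $H^i(\RHom_R(M_{\alpha+1}/M_\alpha,X))=0$ for all $\alpha<\lambda$, then $H^i(\RHom_R(M,X))=0$.
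\end{lemma}

\begin{proof}
    This is Eklof's lemma \cite{Ekl77} for complexes.
    We include the short argument.
    Represent $X[i]$ by a K-injective complex $J$ of injective modules.
    Let $f\colon M\to J$ be a chain map.
    We construct compatible null-homotopies $h_\alpha$ of $f|_{M_\alpha}$.
    At limit ordinals, take the union.
    Given $h_\alpha$, extend it to a graded map $h\colon M_{\alpha+1}\to J$ of degree $-1$.
    This is possible because the terms of $J$ are injective.
    The chain map $f-(\partial h+h\partial)$ vanishes on $M_\alpha$, and so it factors through $M_{\alpha+1}/M_\alpha$.
    By hypothesis, it has a null-homotopy $h^\prime$ that vanishes on $M_\alpha$.
    Set $h_{\alpha+1}:=h+h^\prime$.
\end{proof}

\begin{definition}
    An $R$-module is \textbf{local} if its $R$-action extends to an $R_\m$-action for some maximal ideal $\m$.
\end{definition}

Any module over an $R$-algebra which is a local ring is local in this sense.
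In particular, this applies to the residue fields $\kappa(\p)$.

\begin{lemma}
    \label{lem:one_point}
    Let $B$ be an $R$-algebra which is a domain, and let $\n$ be a maximal ideal of $B$.
    Suppose $U\subseteq B\setminus\{0\}$ is a multiplicative set which meets no maximal ideal other than $\n$.
    Then $U^{-1}B/B$ is a local $R$-module.
\end{lemma}

\begin{proof}
    Each element of $U^{-1}B/B$ is killed by some $f\in U$.
    The ring $B/fB$ has no maximal ideal other than the image of $\n$.
    Hence, each $b\in B\setminus \n$ is a unit in $B/fB$.
    It follows that $b$ acts bijectively on $U^{-1}B/B$, which is therefore a $B_\n$-module.
\end{proof}

\begin{lemma}
    \label{lem:free_set}
    Let $T=T_1\times\cdots\times T_r$ where $|T_j|=\aleph_j$.
    For $1\leq j\leq r$ and $a\in T$, let $\Phi_j(a)\subseteq T_j$ be a countable set which does not depend on the coordinate $a_j$.
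    Then there exists $a\in T$ such that $a_j\notin \Phi_j(a)$ for all $j$.
\end{lemma}

\begin{proof}
    This is a form of Kuratowski's free set theorem \cite{Kur51}.
    We choose $a_r,\ldots,a_1$ in this order.
    Suppose $a_{j+1},\ldots,a_r$ are fixed.
    As the first $j-1$ coordinates vary, there are at most $\aleph_{j-1}$ sets $\Phi_j(a)$.
    Their union has cardinality at most $\aleph_{j-1}$.
    Choose $a_j\in T_j$ outside of it.
\end{proof}

\begin{lemma}
    \label{lem:amplitude}
    Let $C$ be semidualizing and $X\neq 0$.
    \begin{enumerate}
        \item If $X\in \mathcal{A}_C(R)$, then the cohomology of $C\Lotimes_R X$ lies in the interval $[\inf X+\inf C,\ \sup X+\sup C]$.
        \item If $X\in \mathcal{B}_C(R)$, then the cohomology of $\RHom_R(C,X)$ lies in the interval $[\inf X-\sup C,\ \sup X-\inf C]$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    These are the inequalities of \cite[Proposition 4.8]{Chr01}.
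    We check that they need no hypothesis on $R$.
    The two bounds involving $\sup C$ hold for all complexes.

    Let $W\in D^b(R)$ be nonzero.
    Put $w:=\inf W$, and choose an associated prime $\p$ of $H^w(W)$.
    Since $C$ is semidualizing, $C_\p\neq 0$.
    Put $c:=\sup C_\p\geq \inf C$.
    Then
    \begin{displaymath}
        H^{w-c}(\RHom_R(C,W))_\p\cong \Hom_{R_\p}(H^c(C)_\p,H^w(W)_\p).
    \end{displaymath}
    This is nonzero because $\kappa(\p)$ is a quotient of $H^c(C)_\p$ and a submodule of $H^w(W)_\p$.
    Hence,
    \begin{displaymath}
        \inf\RHom_R(C,W)\leq \inf W-\inf C.
    \end{displaymath}
    Replace $W$ by $\Hom_R(W,E)$, where $E$ is an injective cogenerator.
    By adjunction, we obtain
    \begin{displaymath}
        \sup(C\Lotimes_R W)\geq \sup W+\inf C.
    \end{displaymath}
    Now take $W=C\Lotimes_R X$ in the first inequality, and $W=\RHom_R(C,X)$ in the second.
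\end{proof}

\section{Closure properties}
\label{sec:closure}

\begin{proposition}
    \label{prop:flat}
    Let $X\in D(R)$ satisfy $\sup X^\p\leq 0$ for every prime $\p$.
    Then $\sup\RHom_R(F,X)\leq 0$ for every flat module $F$.
\end{proposition}

\begin{proof}
    We filter $F$ by its local cohomology complexes at all primes; cf.\ \cite[\S 2]{Nee92}.
    Since $R$ is Noetherian, we can enumerate $\Spec(R)$ as $(\p_\alpha)_{\alpha<\lambda}$ so that $\p_\alpha$ is maximal among the primes not listed before it.
    Then each set $Z_\alpha:=\{\p_\beta:\beta<\alpha\}$ is closed under specialization.

    Let $I$ be an injective resolution of $R$.
    Denote by $I_\alpha\subseteq I$ the subcomplex of elements with support in $Z_\alpha$.
    Write each term of $I$ as a direct sum of injective hulls $E(R/\q)$.
    Then $I_\alpha$ consists of the summands with $\q\in Z_\alpha$.
    Hence, $(I_\alpha)_{\alpha\leq\lambda}$ is a filtration of $I$.

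    Fix $\alpha<\lambda$, and put $\p:=\p_\alpha$.
    The only prime in $Z_{\alpha+1}$ which is contained in $\p$ is $\p$ itself.
    Therefore, the localization map $I_{\alpha+1}\to I_\p$ has kernel $I_\alpha$ and image $\Gamma_\p(I_\p)$.
    By \S\ref{sec:prelim_local_cohomology}, $\Gamma_\p(I_\p)$ is isomorphic in $D(R_\p)$ to a complex $G$ of free $R_\p$-modules in degrees $0,\ldots,r$ for some $r$.
    As $F$ is flat, the complex $F\otimes_R I$ represents $F$ and is filtered by the $F\otimes_R (I_{\alpha+1}/I_\alpha)$.
    By Lemma~\ref{lem:eklof}, it is enough to prove that
    \begin{equation}
        \label{eq:cell}
        \sup\RHom_R(F_\p\otimes_{R_\p}G,X)\leq 0.
    \end{equation}

    Lift a basis of $F\otimes_R\kappa(\p)$ to obtain a map $R_\p^{(\Lambda)}\to F_\p$.
    Its cone $N$ is a two-term complex of flat modules, and $N\otimes\kappa(\p)$ is acyclic.
    Hence, $N\otimes M$ is acyclic for every $R_\p$-module $M$ of finite length.
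    Passing to directed unions, the same is true for every $\p$-power torsion $R_\p$-module.
    The cohomology of $G$ is bounded and $\p$-power torsion, and so $N\otimes G$ is acyclic.
    Thus, $F_\p\otimes_{R_\p}G\cong G^{(\Lambda)}$ in $D(R)$.

    Consequently, the complex in \eqref{eq:cell} is obtained by finitely many extensions from products of copies of $X^\p[i]$ with $0\leq i\leq r$.
    None of these has cohomology in positive degrees.
    This proves \eqref{eq:cell}.
\end{proof}

\begin{setup}
    \label{setup:lower}
    Fix $X\in D(R)$ such that $\inf X^\m\geq 0$ for every maximal ideal $\m$.
    For $n\geq 0$, denote by $\mathcal{C}_n$ the class of $R$-modules $M$ such that $\inf\RHom_R(M,X)\geq -n$.
    Note that $\mathcal{C}_n\subseteq \mathcal{C}_{n+1}$.
\end{setup}

\begin{lemma}
    \label{lem:classes}
    In Setup~\ref{setup:lower}, the following hold:
    \begin{enumerate}
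        \item \label{lem:classes1} local modules lie in $\mathcal{C}_0$
        \item \label{lem:classes2} a module filtered by members of $\mathcal{C}_n$ lies in $\mathcal{C}_n$
        \item \label{lem:classes3} if $M\subseteq M^\prime$ with $M^\prime\in \mathcal{C}_{n+1}$ and $M^\prime/M\in \mathcal{C}_n$, then $M\in \mathcal{C}_{n+1}$
        \item \label{lem:classes4} an $R$-algebra which is a semilocal domain lies in $\mathcal{C}_1$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    If $M$ is an $R_\m$-module, then $\RHom_R(M,X)\cong \RHom_{R_\m}(M,X^\m)$ by \eqref{eq:adjunction}.
    This gives \eqref{lem:classes1}.
    Lemma~\ref{lem:eklof} gives \eqref{lem:classes2}.
    For \eqref{lem:classes3}, use the exact sequence
    \begin{displaymath}
        H^i(\RHom_R(M^\prime,X))\to H^i(\RHom_R(M,X))\to H^{i+1}(\RHom_R(M^\prime/M,X)).
    \end{displaymath}
    Both outer terms vanish for $i<-n-1$.

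    We turn to \eqref{lem:classes4}.
    Let $B$ be such an algebra, with maximal ideals $\n_1,\ldots,\n_r$ and field of fractions $L$.
    For $0\leq s\leq r$, let $B_s$ be obtained from $B$ by inverting all nonzero elements outside $\n_{s+1}\cup\cdots\cup\n_r$.
    Then
    \begin{displaymath}
        B=B_0\subseteq B_1\subseteq\cdots\subseteq B_r=L.
    \end{displaymath}
    By prime avoidance, the maximal ideals of $B_{s-1}$ are the extensions of $\n_s,\ldots,\n_r$.
    Hence, $B_s/B_{s-1}$ is local by Lemma~\ref{lem:one_point}.
    By \eqref{lem:classes1} and \eqref{lem:classes2}, both $L$ and $L/B$ lie in $\mathcal{C}_0$.
    Thus, $B\in \mathcal{C}_1$ by \eqref{lem:classes3}.
\end{proof}

\begin{proposition}
    \label{prop:max}
    In Setup~\ref{setup:lower}, let $\p$ be a prime and $n\geq 0$.
    \begin{enumerate}
        \item \label{prop:max1} If $\dim R/\p\leq n$, then $R/\p\in \mathcal{C}_n$.
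        \item \label{prop:max2} If $\dim\Max(R/\p)\leq n$, then $R/\p\in \mathcal{C}_{n+1}$.
    \end{enumerate}
\end{proposition}

\begin{proof}
    Put $A:=R/\p$.
    Both claims are proved by induction on $n$.

    We begin with \eqref{prop:max1}.
    If $n=0$, then $A=\kappa(\p)$ is local.
    Let $n>0$.
    The module $\kappa(\p)/A$ is filtered by modules $R/\q$ with $\q\supsetneq\p$.
    By induction and Lemma~\ref{lem:classes}\eqref{lem:classes2}, it lies in $\mathcal{C}_{n-1}$.
    Since $\kappa(\p)\in \mathcal{C}_0$, Lemma~\ref{lem:classes}\eqref{lem:classes3} gives $A\in \mathcal{C}_n$.

    For \eqref{prop:max2}, we localize at the components of the maximal spectrum, as in the stability theorems of Serre and Bass \cite{Bas64}.
    The space $\Max(A)$ is Noetherian.
    Let $Y_1,\ldots,Y_r$ be its irreducible components.
    The intersection $J_i$ of the maximal ideals in $Y_i$ is a prime of $A$.
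    Put
    \begin{displaymath}
        U:=A\setminus(J_1\cup\cdots\cup J_r),
        \qquad
        B:=U^{-1}A.
    \end{displaymath}
    Then $B$ is a semilocal domain, and so $B\in \mathcal{C}_1$ by Lemma~\ref{lem:classes}\eqref{lem:classes4}.

    The module $B/A$ is filtered by modules $A/\q$ where $\q$ is a prime of $A$ which meets $U$.
    For such $\q$, the closed subset $\Max(A/\q)$ of $\Max(A)$ is nonempty and contains none of the $Y_i$.
    Hence,
    \begin{displaymath}
        0\leq\dim\Max(A/\q)\leq n-1.
    \end{displaymath}
    If $n=0$, then no such $\q$ exists, and $B/A=0$.
    If $n>0$, then $A/\q\in \mathcal{C}_n$ by induction.
    In both cases, $B/A\in \mathcal{C}_n$.
    By Lemma~\ref{lem:classes}\eqref{lem:classes3}, $A\in \mathcal{C}_{n+1}$.
\end{proof}

\begin{setup}
    \label{setup:foxby}
    Fix a semidualizing complex $C$.
    Let $\mathcal{S}$ be either $\mathcal{A}_C(R)$ or $\mathcal{B}_C(R)$.
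    Put $\Psi:=C\Lotimes_R-$ in the first case, and $\Psi:=\RHom_R(C,-)$ in the second.
\end{setup}

\begin{lemma}
    \label{lem:foxby_closure}
    In Setup~\ref{setup:foxby}, let $Z\in D^b(R)$.
    \begin{enumerate}
        \item \label{lem:foxby_closure1} If $Z\in \mathcal{S}$ and $P$ is a module of finite projective dimension, then $\RHom_R(P,Z)\in \mathcal{S}$.
        \item \label{lem:foxby_closure2} Let $U\subseteq R$ be multiplicative. If $U^{-1}Z=0$ and $K(f)\otimes Z\in \mathcal{S}$ for all $f\in U$, then $Z\in \mathcal{S}$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    By \S\ref{sec:prelim_foxby}, if $Z\in\mathcal{S}$, then $\mathcal{S}$ contains every product of copies of $Z$.
    For projective $P$, the complex $\RHom_R(P,Z)$ is a direct summand of such a product.
    Since $\mathcal{S}$ is thick, \eqref{lem:foxby_closure1} follows by induction on $\pd_RP$.

    We prove \eqref{lem:foxby_closure2}.
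    As $\Psi$ commutes with localization on $D^b(R)$, each $H^i(\Psi Z)$ is $U$-torsion.
    For $f\in U$, the cohomology of $K(f)\otimes Z$ lies in a finite interval which does not depend on $f$.
    By Lemma~\ref{lem:amplitude}, the same is true of
    \begin{displaymath}
        \Psi(K(f)\otimes Z)\cong K(f)\otimes \Psi Z.
    \end{displaymath}
    Hence, for $|i|\gg 0$, every $f\in U$ acts injectively on $H^i(\Psi Z)$.
    This forces $H^i(\Psi Z)=0$.
    Thus, $\Psi Z\in D^b(R)$.

    Let $N$ be a cone of the unit (resp.\ counit) at $Z$.
    Since $Z$ and $\Psi Z$ are bounded and vanish after inverting $U$, we have $U^{-1}N=0$.
    As $K(f)$ is perfect, $K(f)\otimes N$ is a cone of the unit (resp.\ counit) at $K(f)\otimes Z$.
    This cone is zero for $f\in U$.
    Therefore, $U$ acts bijectively on the cohomology of $N$, and so $N=0$.
\end{proof}

\begin{proposition}
    \label{prop:descent}
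    In Setup~\ref{setup:foxby}, suppose $\pd_RR_\p<\infty$ for every prime $\p$.
    Let $X\in D^b(R)$ satisfy $X^\p\in \mathcal{S}$ for every prime $\p$.
    Then $X\in \mathcal{S}$.
\end{proposition}

\begin{proof}
    Suppose $X\notin \mathcal{S}$.
    Consider the finite sequences $\mathbf{a}$ such that $K(\mathbf{a})\otimes X\notin \mathcal{S}$.
    The empty sequence is one of these.
    Choose such a sequence for which the ideal $\p:=(\mathbf{a})$ is as large as possible, and put $Y:=K(\mathbf{a})\otimes X$.
    Since $Y\neq 0$, the ideal $\p$ is proper.
    By maximality,
    \begin{equation}
        \label{eq:koszul}
        K(f)\otimes Y\in \mathcal{S}\quad\textrm{for all }f\notin\p.
    \end{equation}

    We claim that $\p$ is prime.
    Otherwise, choose $f,g\notin \p$ with $fg\in \p$.
    By \eqref{eq:koszul} and the octahedral axiom, $K(fg)\otimes Y\in \mathcal{S}$.
    However, $fg$ acts as zero on $Y$, and so $K(fg)\otimes Y\cong Y\oplus Y[1]$.
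    This contradicts $Y\notin \mathcal{S}$.

    Choose a distinguished triangle
    \begin{equation}
        \label{eq:localization}
        Y\to Y_\p\to Z\to Y[1].
    \end{equation}
    Then $Z\in D^b(R)$ and $Z_\p=0$.
    For $f\notin\p$, we have $K(f)\otimes Y_\p=0$, and hence $K(f)\otimes Z\cong K(f)\otimes Y[1]$.
    By \eqref{eq:koszul} and Lemma~\ref{lem:foxby_closure}\eqref{lem:foxby_closure2}, $Z\in \mathcal{S}$.
    As $\pd_RR_\p<\infty$, Lemma~\ref{lem:foxby_closure}\eqref{lem:foxby_closure1} gives $Z^\p\in \mathcal{S}$.
    Moreover, $Y^\p\cong K(\mathbf{a})\otimes X^\p$ lies in $\mathcal{S}$.
    Colocalizing \eqref{eq:localization} yields a distinguished triangle
    \begin{displaymath}
        Y^\p\to Y_\p\to Z^\p\to Y^\p[1].
    \end{displaymath}
    Hence, $Y_\p\in \mathcal{S}$.
    Now \eqref{eq:localization} shows that $Y\in \mathcal{S}$, which is a contradiction.
\end{proof}

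\section{Computations over large fields}
\label{sec:large_fields}

\begin{lemma}
    \label{lem:vanishing}
    Let $k$ be a field and $P:=k[x_1,\ldots,x_d]$.
    For $1\leq j\leq d$, let $T_j\subseteq k$ have cardinality $\aleph_{j-1}$.
    Let $L$ be obtained from $P$ by inverting $x_j-t$ for all $j$ and all $t\in T_j$.
    Then $\Ext^i_P(L,V\otimes_kP)=0$ for every $k$-vector space $V$ and every $i\neq d$.
\end{lemma}

\begin{proof}
    The claim for $i>d$ holds because $P$ has global dimension $d$.
    For $i<d$, we use induction on $d$.
    There is nothing to prove if $d=0$.

    Let $d\geq 1$, and put $z:=x_d$.
    Denote by $P^\prime\subseteq L^\prime$ the rings attached to the first $d-1$ variables.
    For a $k$-vector space $W$, put
    \begin{displaymath}
        G(W):=\Ext^{d-1}_{P^\prime}(L^\prime,W\otimes_kP^\prime).
    \end{displaymath}
    By induction,
    \begin{displaymath}
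        \RHom_P(L^\prime[z],V\otimes_kP)\cong \RHom_{P^\prime}(L^\prime,V[z]\otimes_kP^\prime)\cong G(V[z])[1-d].
    \end{displaymath}
    Here $z$ acts on $G(V[z])$ by functoriality.
    By \eqref{eq:adjunction}, $\Ext^i_P(L,V\otimes_kP)$ vanishes for $i<d-1$, and it equals $\Hom_{L^\prime[z]}(L,G(V[z]))$ for $i=d-1$.

    Let $g$ be in the image of a homomorphism $L\to G(V[z])$.
    We must show that $g=0$.
    For $t\in T_d$, let $\epsilon_t\colon V[z]\to V$ be evaluation at $t$.
    Since $g$ is divisible by $z-t$,
    \begin{equation}
        \label{eq:evaluation}
        G(\epsilon_t)(g)=0\quad\textrm{for all }t\in T_d.
    \end{equation}
    If $d=1$, then $g\in V[z]$ has infinitely many roots, and so $g=0$.

    Let $d\geq 2$, and put $\mu:=\aleph_{d-2}$.
    The subfield $k_0\subseteq k$ generated by $T_1,\ldots,T_{d-1}$ has cardinality $\mu$.
    Let $P_0^\prime\subseteq L_0^\prime$ be the rings defined like $P^\prime\subseteq L^\prime$, but over $k_0$.
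    Choose a resolution $F$ of $L_0^\prime$ by free $P_0^\prime$-modules of rank at most $\mu$.
    For a $k_0$-vector space $W$, put
    \begin{displaymath}
        G_0(W):=H^{d-1}(\Hom_{P_0^\prime}(F,W\otimes_{k_0}P_0^\prime)).
    \end{displaymath}
    Since $k\otimes_{k_0}F$ resolves $L^\prime$, the functors $G_0$ and $G$ agree on $k$-vector spaces.

    Fix a basis of $V$.
    A cocycle representing $g$ consists of at most $\mu$ polynomials with coefficients in $V$.
    The coordinates of these coefficients generate over $k_0$ a field $k_1\subseteq k$ of cardinality $\mu$.
    Let $V_1$ be the $k_1$-span of the basis.
    Then $g$ is the image of some $g_1\in G_0(V_1[z])$.
    As $|T_d|>\mu$, some $t\in T_d$ is transcendental over $k_1$.
    The restriction $V_1[z]\to V$ of $\epsilon_t$ is then injective.
    It splits as a map of $k_0$-vector spaces, and so it stays injective after applying $G_0$.
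    By \eqref{eq:evaluation}, $g_1=0$.
    Thus, $g=0$.
\end{proof}

\begin{proposition}
    \label{prop:polynomial}
    Let $P$ be a polynomial ring in $d\geq 1$ variables over a field $k$ with $|k|\geq\aleph_{d-1}$.
    Then $\Ext^i_P(P_\p,P)=0$ for every prime $\p$ and every $i\neq d$.
\end{proposition}

\begin{proof}
    For each $j$, there is at most one $t\in k$ with $x_j-t\in \p$.
    Choose the sets $T_j$ in Lemma~\ref{lem:vanishing} to avoid these values.
    Then $P_\p$ is an $L$-module, and \eqref{eq:adjunction} gives
    \begin{displaymath}
        \RHom_P(P_\p,P)\cong \RHom_L(P_\p,\RHom_P(L,P)).
    \end{displaymath}
    By Lemma~\ref{lem:vanishing}, this has no cohomology below degree $d$.
    It has none above degree $d$ because $P$ has global dimension $d$.
\end{proof}

\begin{setup}
    \label{setup:local}
    Let $A$ be a Noetherian local domain of dimension $r+1\geq 1$, with field of fractions $Q$.
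    Suppose $A$ contains a field $K$.
    Fix a system of parameters $x_0,\ldots,x_r$.
    For $1\leq j\leq r$, let $T_j\subseteq K$ have cardinality $\aleph_j$.
    Put $T:=T_1\times\cdots\times T_r$, which is a single point if $r=0$.
    Denote by $\widehat{M}$ the $x_0$-adic completion of an $A$-module $M$.
\end{setup}

\begin{lemma}
    \label{lem:top_ext}
    In Setup~\ref{setup:local}, let $M$ be a free $A$-module with $\Ext^{r+1}_A(Q,M)=0$.
    Let $(\xi_a)_{a\in T}$ be any family in $\widehat{M}$.
    Then there exist $g_{j,a}\in \widehat{M}$, for $1\leq j\leq r$ and $a\in T$, such that $g_{j,a}$ does not depend on $a_j$ and
    \begin{equation}
        \label{eq:decomposition}
        \xi_a-\sum_{j=1}^rg_{j,a}\in M+\sum_{j=1}^r(x_j-a_jx_0)\widehat{M}\quad\textrm{for all }a\in T.
    \end{equation}
\end{lemma}

\begin{proof}
    Put $B:=A[1/x_0]$ and $N:=\widehat{M}/M$.
    Since $x_0$ is regular on $\widehat{M}$ and $M/x_0M\cong \widehat{M}/x_0\widehat{M}$, it acts bijectively on $N$.
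    Moreover, $\RHom_A(B,\widehat{M})=0$ because $\widehat{M}$ is the derived limit of the modules $M/x_0^iM$.
    Hence,
    \begin{equation}
        \label{eq:completion}
        \RHom_A(B,M)\cong N[-1].
    \end{equation}

    Regard $B$ as an algebra over $K[y_1,\ldots,y_r]$ via $y_j\mapsto x_j/x_0$.
    Let $F_j\subseteq K(y_j)$ be the $K[y_j]$-submodule generated by the fractions $1/(y_j-t)$ with $t\in T_j$.
    It is torsion-free, and so flat.
    By partial fractions, it has the free resolution
    \begin{equation}
        \label{eq:resolution}
        0\to K[y_j]^{(T_j)}\xrightarrow{\ e_t\mapsto(-1,\,(y_j-t)e_t)\ }K[y_j]\oplus K[y_j]^{(T_j)}\to F_j\to 0.
    \end{equation}
    Put
    \begin{displaymath}
        F:=B\otimes_{K[y_1,\ldots,y_r]}(F_1\otimes_K\cdots\otimes_KF_r).
    \end{displaymath}
    This module is flat over $B$, and hence over $A$.
    It embeds in the $Q$-vector space $F\otimes_AQ$, and the cokernel has flat dimension at most one.
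    By \S\ref{sec:prelim_pd}, the cokernel has projective dimension at most $r+1$.
    Therefore, $\Ext^{r+1}_A(F,M)$ is a quotient of $\Ext^{r+1}_A(F\otimes_AQ,M)=0$.
    By \eqref{eq:adjunction} and \eqref{eq:completion}, $\Ext^r_B(F,N)=0$.

    Take the tensor product of the resolutions \eqref{eq:resolution}, and extend scalars to $B$.
    By flatness, this is a free resolution of $F$ of length $r$.
    Its $r$-cochains with values in $N$ are the families in $N$ indexed by $T$, and all of them are cocycles.
    The coboundaries are the families
    \begin{displaymath}
        a\mapsto \sum_{j=1}^r\bigl(\overline{g}_{j,a}+(y_j-a_j)h_{j,a}\bigr)
    \end{displaymath}
    where $\overline{g}_{j,a},h_{j,a}\in N$ and $\overline{g}_{j,a}$ does not depend on $a_j$.
    Thus, the image of $(\xi_a)$ has this form.
    Note that $(y_j-a_j)N=(x_j-a_jx_0)N$.
    Lifting each $\overline{g}_{j,a}$ to $\widehat{M}$, independently of $a_j$, gives \eqref{eq:decomposition}.
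\end{proof}

\begin{proposition}
    \label{prop:nonvanishing}
    Let $A$ be a Noetherian local domain of dimension $r+1\geq 1$, with field of fractions $Q$.
    \begin{enumerate}
        \item \label{prop:nonvanishing1} If $A$ contains a field $K$ with $|K|\geq\aleph_r$, then $\pd_AQ=r+1$.
        \item \label{prop:nonvanishing2} Suppose $A$ is the localization of $K[x_0,\ldots,x_r]$ at the origin, where $K$ has transcendence degree at least $\aleph_r$ over its prime field. Then $\Ext^{r+1}_A(Q,A)\neq 0$.
    \end{enumerate}
\end{proposition}

\begin{proof}
    We start with \eqref{prop:nonvanishing1}.
    By \S\ref{sec:prelim_pd}, $\pd_AQ\leq r+1$.
    Suppose the inequality is strict.
    Choose data as in Setup~\ref{setup:local}.
    Let $M$ be free on elements $e_{a,m}$ with $a\in T$ and $m\geq 0$.
    Apply Lemma~\ref{lem:top_ext} to
    \begin{displaymath}
        \xi_a:=\sum_{m\geq 0}x_0^me_{a,m}.
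    \end{displaymath}
    An element of $\widehat{M}$ has coordinates in $\widehat{A}$, and only countably many of them are nonzero.
    Let $\Phi_j(a)$ be the set of all $b_j$ where $b\in T$ and some $e_{b,m}$ has a nonzero coordinate in $g_{j,a}$.
    Choose $a$ as in Lemma~\ref{lem:free_set}.
    Then every $e_{a,m}$ has coordinate zero in every $g_{j,a}$.
    Elements of $M$ have finitely many nonzero coordinates.
    Hence, for $m\gg 0$, \eqref{eq:decomposition} gives
    \begin{displaymath}
        x_0^m\in (x_1-a_1x_0,\ldots,x_r-a_rx_0)\widehat{A}.
    \end{displaymath}
    By faithful flatness, the same containment holds in $A$.
    Thus, the maximal ideal of $A$ is minimal over an ideal with $r$ generators.
    This contradicts $\dim A=r+1$.

    Now we prove \eqref{prop:nonvanishing2}.
    Let $\Omega$ be a transcendence basis of $K$ over its prime field $\mathbb{F}$.
    As $|\Omega|\geq\aleph_r$, we can choose disjoint subsets $T_1,\ldots,T_r\subseteq\Omega$ with $|T_j|=\aleph_j$, together with distinct elements $u_{a,m}\in \Omega\setminus\bigcup_jT_j$ for $a\in T$ and $m\geq 0$.
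    Suppose $\Ext^{r+1}_A(Q,A)=0$.
    Apply Lemma~\ref{lem:top_ext} to $M=A$ and
    \begin{displaymath}
        \xi_a:=\sum_{m\geq 0}u_{a,m}x_0^m.
    \end{displaymath}
    Consider the image of $g_{j,a}$ in $K[[x_0,\ldots,x_r]]$.
    It has countably many coefficients.
    Hence, these are algebraic over $\mathbb{F}(\Omega_{j,a})$ for a countable set $\Omega_{j,a}\subseteq\Omega$, which we choose independently of $a_j$.
    Let $\Phi_j(a)$ be the set of all $b_j$ where $b\in T$ and some $u_{b,m}$ lies in $\Omega_{j,a}$.
    Choose $a$ as in Lemma~\ref{lem:free_set}.

    Let $K^\prime$ be the algebraic closure in $K$ of $\mathbb{F}(\Omega\setminus\{u_{a,m}:m\geq 0\})$.
    It contains $a_1,\ldots,a_r$.
    By the choice of $a$, it also contains the coefficients of every $g_{j,a}$.
    Substitute $x_j=a_jx_0$ in \eqref{eq:decomposition}.
    This gives an equality
    \begin{displaymath}
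        \sum_{m\geq 0}u_{a,m}x_0^m=g+\rho
    \end{displaymath}
    where $g\in K^\prime[[x_0]]$ and $\rho\in K[x_0]_{(x_0)}$.
    The Taylor coefficients of the rational function $\rho$ lie in a finitely generated field.
    Therefore, all the $u_{a,m}$ lie in one finitely generated extension of $K^\prime$.
    This is impossible because they are algebraically independent over $K^\prime$.
\end{proof}

\begin{remark}
    The link between $\pd_AQ$ and cardinality is due to Osofsky \cite{Oso68}, who treated regular local rings.
    For $\p=0$, the vanishing in Proposition~\ref{prop:polynomial} is predicted by a conjecture of Gruson, for which Nakamura \cite{Nak19} obtained partial results.
    Tensor products of two-term complexes like \eqref{eq:resolution} also appear in Zelich's work on descendability \cite{Zel24}.
\end{remark}

\begin{lemma}
    \label{lem:ring}
    For every field $k$, there exists a Noetherian domain $R$ with the following property.
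    For each $n\geq 1$, some quotient of $R$ is a polynomial ring in $n$ variables over an extension field of $k$.
\end{lemma}

\begin{proof}
    We modify Nagata's construction.
    Put $S:=k[x_{n,i}:n\geq 1,\ 0\leq i\leq n]$.
    We call $\{x_{n,0},\ldots,x_{n,n}\}$ the $n$th block of variables.
    Let $S_n\subseteq S$ be the polynomial ring in all the other blocks.
    Denote by $U$ the set of $f\in S$ such that, for every $n$, setting $x_{n,0}=0$ in $f$ gives a nonzero element of $S_n$.
    This set is multiplicative.
    Put $R:=U^{-1}S$.

    Let $G$ and $H$ be disjoint nonempty finite sets of positive integers.
    Suppose $g$ and $h$ are nonzero polynomials in the blocks indexed by $G$ and $H$ respectively.
    Consider
    \begin{displaymath}
        f:=g\prod_{n\in G}x_{n,0}+h\prod_{n\in H}x_{n,0}.
    \end{displaymath}
    For $n\in G\cup H$, setting $x_{n,0}=0$ kills one summand and leaves the other, which is a nonzero element of $S_n$.
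    For any other $n$, $f$ itself is a nonzero element of $S_n$.
    Hence, $f\in U$, and so
    \begin{equation}
        \label{eq:comaximal}
        gR+hR=R.
    \end{equation}

    Let $\mathfrak{a}$ be a nonzero ideal of $R$.
    It contains a nonzero polynomial $g$, say in the first $N$ blocks.
    By \eqref{eq:comaximal}, every nonzero polynomial in the remaining blocks is a unit in $R/gR$.
    Therefore, $R/gR$ is a localization of a finitely generated algebra over a field.
    It follows that $\mathfrak{a}$ is finitely generated.
    Thus, $R$ is Noetherian.

    Finally, $R/x_{n,0}R$ is the localization of $S_n[x_{n,1},\ldots,x_{n,n}]$ at a subset of $S_n\setminus\{0\}$.
    By \eqref{eq:comaximal} with $g=x_{n,0}$, every nonzero element of $S_n$ is a unit in it.
    Hence, $R/x_{n,0}R\cong \operatorname{Frac}(S_n)[x_{n,1},\ldots,x_{n,n}]$.
\end{proof}

\section{Proofs of results}
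\label{sec:proofs}

\begin{proof}
    [Proof of Theorem~\ref{thm:bounds}]
    We begin with \eqref{thm:bounds1}.
    Let $s$ be an integer such that $\sup X^\p\leq s$ for all $\p$.
    Apply Proposition~\ref{prop:flat} to $X[s]$.
    This gives $\sup\RHom_R(F,X)\leq s$ for every flat $F$.
    Since each $R_\p$ is flat, the two suprema agree.
    The inequality is the case $F=R$.

    Next we prove \eqref{thm:bounds2}.
    After shifting, it is enough to show that $\inf X\geq -e$ in Setup~\ref{setup:lower}.
    By Proposition~\ref{prop:max}, $R/\p\in \mathcal{C}_e$ for every prime $\p$.
    By Lemma~\ref{lem:classes}\eqref{lem:classes2}, $R\in \mathcal{C}_e$, as required.

    For \eqref{thm:bounds3}, it now suffices to check that $\inf\RHom_R(R_\m,R)\geq e$ for every maximal ideal $\m$.
    In the polynomial case, $e=d$, and this is Proposition~\ref{prop:polynomial}.
    In the semilocal case, $e=1$.
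    We observe that
    \begin{equation}
        \label{eq:no_maps}
        \Hom_R(R_\m,R)=0
    \end{equation}
    for any Noetherian domain $R$ that is not local.
    Indeed, there is a nonunit $f\notin\m$.
    The image of any map $R_\m\to R$ lies in $\bigcap_if^iR$, which is zero by Krull's intersection theorem.

    Lastly, we prove \eqref{thm:bounds4}.
    Let $R$ be the ring of Lemma~\ref{lem:ring} for a field $k$ with $|k|\geq\aleph_\omega$.
    Denote by $P_n$ a quotient which is a polynomial ring in $n$ variables over an extension of $k$.
    Put
    \begin{displaymath}
        X:=\prod_{n\geq 1}P_n[n].
    \end{displaymath}
    Then $H^{-n}(X)=P_n\neq 0$ for all $n\geq 1$.
    Fix a prime $\p$.
    Since $R_\p$ is flat,
    \begin{displaymath}
        \RHom_R(R_\p,P_n)\cong\RHom_{P_n}(R_\p\otimes_RP_n,P_n).
    \end{displaymath}
    The ring $R_\p\otimes_RP_n$ is either zero or the localization of $P_n$ at a prime.
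    By Proposition~\ref{prop:polynomial}, this complex has no cohomology outside degree $n$.
    As colocalization preserves products, $X^\p$ has no cohomology outside degree zero.
\end{proof}

\begin{remark}
    By Theorem~\ref{thm:bounds}\eqref{thm:bounds1}, a module $M$ over any commutative Noetherian ring is cotorsion if, and only if, $\Ext^i_R(R_\p,M)=0$ for all $\p$ and all $i>0$.
    This parallels the test for injectivity by residue fields in \cite{CI17}.
\end{remark}

\begin{proof}
    [Proof of Theorem~\ref{thm:foxby}]
    We first compare maximal ideals with primes.
    Let $\p\subseteq\m$.
    By \S\ref{sec:prelim_pd}, $\pd_{R_\m}R_\p<\infty$.
    Hence, $\pd_RR_\m<\infty$ implies $\pd_RR_\p<\infty$.
    Moreover, $X^\p\cong\RHom_{R_\m}(R_\p,X^\m)$.
    By Lemma~\ref{lem:foxby_closure}\eqref{lem:foxby_closure1} over $R_\m$ and \S\ref{sec:prelim_foxby}, if $X^\m$ lies in the Auslander (resp.\ Bass) class of $C_\m$, then $X^\p$ lies in that of $C_\p$.
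    This proves the last sentence of the theorem.

    Assume \eqref{thm:foxby1}, and let $\mathcal{S}$ be as in Setup~\ref{setup:foxby}.
    By \S\ref{sec:prelim_foxby}, $X^\p$ lies in the corresponding class over $R_\p$ precisely when it lies in $\mathcal{S}$.
    If $X\in \mathcal{S}$, then every $X^\p$ lies in $\mathcal{S}$ by Lemma~\ref{lem:foxby_closure}\eqref{lem:foxby_closure1}.
    The converse is Proposition~\ref{prop:descent}.
    Thus, \eqref{thm:foxby2} and \eqref{thm:foxby3} hold.

    Now suppose $\pd_RR_\m=\infty$ for some $\m$.
    For each $i\geq 0$, choose a module $M_i$ with $\Ext^i_R(R_\m,M_i)\neq 0$.
    Put $X:=\prod_iM_i$ and $C:=R$.
    Then $X$ lies in $\mathcal{A}_C(R)=\mathcal{B}_C(R)=D^b(R)$, whereas $X^\m$ is unbounded.
    Hence, \eqref{thm:foxby2} and \eqref{thm:foxby3} both fail.
\end{proof}

\begin{remark}
    The statements \cite[Theorems 4.3 \& 4.4]{ST26} also include the complexes $\RHom_R(U^{-1}R,X)$ for all multiplicative sets $U$.
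    The proof above applies without change.
    It shows that either of those statements holds for all $X$ and $C$ over a given ring $R$ if, and only if, $\pd_RU^{-1}R<\infty$ for every $U$.
\end{remark}

\begin{proof}
    [Proof of Corollary~\ref{cor:dichotomy}]
    If $|R|<\aleph_\omega$ or $\dim R<\infty$, then Theorem~\ref{thm:foxby}\eqref{thm:foxby1} holds by \S\ref{sec:prelim_pd}.

    Suppose $\dim R=\infty$ and $R$ contains a field of cardinality at least $\aleph_\omega$.
    There are finitely many minimal primes, and so $\dim R/\p=\infty$ for one of them.
    Let $A$ be the localization of $R/\p$ at a maximal ideal.
    Its field of fractions is $Q=R_\p\otimes_RA$.
    Since $R_\p$ is flat, tensoring a projective resolution of $R_\p$ with $A$ gives one of $Q$.
    By Proposition~\ref{prop:nonvanishing}\eqref{prop:nonvanishing1},
    \begin{displaymath}
        \pd_RR_\p\geq\pd_AQ=\dim A.
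    \end{displaymath}
    As $\dim A$ can be arbitrarily large, $\pd_RR_\p=\infty$.
\end{proof}

\begin{proof}
    [Proof of Theorem~\ref{thm:nagata}]
    We keep the notation of \S\ref{sec:prelim_nagata}.

    For \eqref{thm:nagata1}, we must show that $R\in \mathcal{C}_1$ in Setup~\ref{setup:lower}.
    For $s\geq 0$, let $R_s$ be the localization of $S$ at the complement of $\bigcup_{n>s}\p_n$.
    A nonzero polynomial in the variables $x_{n,i}$ with $n\leq s$ is a unit in $R_s$.
    Hence,
    \begin{displaymath}
        R=R_0\subseteq R_1\subseteq\cdots,
        \qquad
        \bigcup_sR_s=Q.
    \end{displaymath}
    Moreover, $R_s$ is Nagata's ring for the sequence $(d_n)_{n>s}$ over the field $k(x_{n,i}:n\leq s)$.
    Its maximal ideals are therefore the $\p_nR_s$ with $n>s$.
    By Lemma~\ref{lem:one_point}, each $R_s/R_{s-1}$ is local.
    By Lemma~\ref{lem:classes}, $Q$ and $Q/R$ lie in $\mathcal{C}_0$, and so $R\in \mathcal{C}_1$.
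    The constant is optimal by \eqref{eq:no_maps}.

    Next we prove \eqref{thm:nagata2}.
    Put $\m:=\m_n$ and $d:=d_n$.
    The field $K_n$ contains $k$ and has infinite transcendence degree over its prime field.
    As $|k|\geq\aleph_{d-1}$, that degree is at least $\aleph_{d-1}$.
    By Proposition~\ref{prop:nonvanishing}\eqref{prop:nonvanishing2},
    \begin{displaymath}
        \Ext^d_R(Q,R_\m)\cong\Ext^d_{R_\m}(Q,R_\m)\neq 0.
    \end{displaymath}
    It remains to see that $\Ext^d_R(Q,R)\to\Ext^d_R(Q,R_\m)$ is surjective.

    Let $I$ be a minimal injective resolution of $R$.
    Then $I_\m$ is a minimal injective resolution of the regular local ring $R_\m$.
    Hence, its last term is $E:=E(R/\m)$ in degree $d$, and $\Gamma_\m(I_\m)=E[-d]$.
    Every class in $\Ext^d_R(Q,R_\m)$ is therefore represented by a chain map $Q[-d]\to\Gamma_\m(I_\m)$.
    Since $\m$ is maximal, localization identifies the subcomplex $\Gamma_\m(I)$ of $I$ with $\Gamma_\m(I_\m)$.
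    Thus, the class lifts to $\Ext^d_R(Q,R)$.

    Lastly, we prove \eqref{thm:nagata3}.
    If $|k|<\aleph_\omega$, then $|R|<\aleph_\omega$, and so $\pd_RR_\p<\infty$ by \S\ref{sec:prelim_pd}.
    Suppose $|k|\geq\aleph_\omega$.
    By \eqref{thm:nagata2} and \eqref{eq:adjunction}, the complex
    \begin{displaymath}
        \RHom_R(Q,R)\cong\RHom_{R_\p}(Q,\RHom_R(R_\p,R))
    \end{displaymath}
    is unbounded.
    As $\pd_{R_\p}Q<\infty$, so is $\RHom_R(R_\p,R)$.
    This last step was observed in \cite[Remark 2.7]{ST26}.
\end{proof}

\begin{remark}
    For $k=\mathbb{C}$, Theorem~\ref{thm:nagata}\eqref{thm:nagata3} says that $\RHom_R(Q,R)$ is bounded precisely when $2^{\aleph_0}<\aleph_\omega$.
    Hence, its boundedness is independent of ZFC.
\end{remark}

\begin{remark}
    Two points are not settled here.
    We do not determine all degrees $i$ for which $\Ext^i_R(Q,R)\neq 0$ over Nagata's ring.
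    Also, when Theorem~\ref{thm:foxby}\eqref{thm:foxby1} fails, we show that membership in $\mathcal{A}_C$ or $\mathcal{B}_C$ need not pass from $X$ to its colocalizations, but we do not know whether the opposite implication can fail as well.
\end{remark}

\end{document}
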